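\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Well-posedness under a non-decreasing constraint]{Well-posedness and sharp strong solvability for porous medium equations with a non-decreasing constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy--Neumann problem for $\partial_t\beta(u)=(\Delta u+\gamma(u))_+$, which contains the damage model $\partial_tw=(\Delta w^m+w^q)_+$. Without growth, concavity or strict positivity assumptions, we construct maximal solutions for all bounded $H^1$ data and show that every weak solution solves an obstacle problem. This yields an exact blow-up criterion, and uniqueness under an Osgood condition which cannot be omitted. We also determine the data which give strong solutions, and all possible initial traces. For the damage model with regular data which may vanish, and for $1\le r\le2$, the derivative $\partial_tw$ is always in $L^r$ precisely when $r(m-2)<m-1$. In particular, the local existence theorem of Akagi and Melchionna extends to non-negative data if and only if $m<3$.
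\end{abstract}

\maketitle

\section{Introduction}

Damage in a material accumulates and does not heal. A common way to build this into a diffusion model is to retain only the positive part of the driving force. For the porous medium equation with a source, one obtains
\begin{equation}\label{pme}
\partial_tw=\big(\Delta w^m+w^q\big)_+ .
\end{equation}
The one-dimensional case with $m=q$ goes back to Barenblatt and Prostokishin \cite{BP}. Its solvability and blow-up were studied by Bertsch and Bisegna \cite{BB}, and Akagi \cite{A} constructed positive local solutions in all dimensions. With $u=w^m$, equation \eqref{pme} is a special case of the problem $(P)$:
\[
\partial_t\beta(u)=\big(\Delta u+\gamma(u)\big)_+\ \text{ in }\Omega\times(0,T),\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u^0,
\]
posed in a smooth bounded domain $\Omega\subset\R^d$.

Akagi and Melchionna \cite{AM} proved that $(P)$ has a local strong solution, and estimated the life-span, under the following hypotheses.
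\begin{description}
\item[(AM)] The function $\gamma$ is continuous and non-decreasing on $[0,\infty)$, vanishes only at $0$, and grows exactly like $s^{p-1}$ for some $1<p<2d/(d-2)_+$. The function $\beta\in C^1(0,\infty)$ has a positive non-increasing derivative. The datum satisfies $u^0\in H^2(\Omega)\cap L^\infty(\Omega)$, $\partial_\nu u^0=0$ and $\operatorname{ess\,inf}u^0>0$.
\end{description}
For data which may vanish they obtained only a weak solution. Uniqueness was not settled for either notion.

More is known when $\beta$ is linear. For the irreversible Allen--Cahn equation, Akagi and Efendiev \cite{AE} proved uniqueness, treated certain non-smooth data, and rewrote the equation as an obstacle problem whose obstacle is the initial datum. For quadratic energies, Kimura and Negri \cite{KN} proved existence and uniqueness of weak solutions and, in the autonomous case, the same reformulation.

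The present paper gives a well-posedness theory for bounded solutions with a nonlinear, possibly degenerate $\beta$.
\begin{itemize}
\item Maximal solutions exist for all data in $H^1\cap L^\infty$, every continuous $\gamma$, and every absolutely continuous $\beta$ with $\beta'>0$ a.e. They are unique if $\gamma\circ\beta^{-1}$ satisfies a one-sided Osgood condition (Theorem \ref{T:wp}). This covers \eqref{pme} for all $m>0$ and $q\ge1$ with non-negative data. Under (AM) alone, uniqueness is false (Proposition \ref{P:non}).
\item In the non-degenerate case, the solution is strong if and only if $(\Delta u^0)_-\in L^2$ (Theorem \ref{T:strong}).
\item For \eqref{pme} with data which may vanish, strong solvability holds for $1\le m<3$ and fails for $m\ge3$. For $m\ge3$ we find the optimal integrability of $\partial_tw$ (Theorem \ref{T:deg}).
\item Under the Osgood condition, the $H^1$ assumption can be dropped as well: solutions correspond one-to-one to an explicit class of initial traces, which contains all bounded upper semicontinuous data (Theorem \ref{T:trace}).
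\end{itemize}

We take from \cite{AE,KN} the idea of using $u^0$ as an obstacle. The main new step is to prove that \emph{every} weak solution solves the obstacle problem without first knowing uniqueness. We do so by showing that the energy decreases along $t\mapsto\max\{u(t),v\}$ for each fixed $v\ge u^0$. No bound on $\beta'$ is needed for this.

Section \ref{S:res} contains the statements. Section \ref{S:ex} solves truncated problems, Section \ref{S:cp} derives the obstacle problem and the comparison principle, and Section \ref{S:max} treats maximal and strong solutions. Sections \ref{S:deg} and \ref{S:tr} deal with vanishing data and with rough data.

\medskip\noindent{\bf Notation.}
We write $Q_T=\Omega\times(0,T)$, $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$ and $s_\pm=(\pm s)\vee0$. The norm of $L^r=L^r(\Omega)$ is $\|\cdot\|_r$, and $(\cdot,\cdot)$ is the inner product of $L^2$. Set $V=H^1\cap L^\infty$ and $V_+=\{\varphi\in V:\varphi\ge0\}$. A functional on $V$ is non-negative if it is so on $V_+$. The Laplacian includes the Neumann condition: $\Delta v=g\in L^1$ means that $(\nabla v,\nabla\varphi)=-\int_\Omega g\varphi$ for all $\varphi\in V$. We abbreviate $\beta(u)$ to $w$. Positive constants $c,C$ may change from line to line.

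\section{Assumptions and main results}\label{S:res}

Fix $\delta\ge0$ and put $V_\delta=\{v\in V:v\ge\delta\}$. We always assume (H1). The other two conditions are used only where stated.
\begin{description}
\item[(H1)] The function $\gamma:[\delta,\infty)\to\R$ is continuous. The function $\beta:[\delta,\infty)\to\R$ is absolutely continuous on bounded intervals, with $\beta'>0$ a.e.
\item[(H2)] For each $R>\delta$ there is a non-decreasing concave function $\omega$ on $[0,\infty)$, vanishing only at $0$, such that $\int_0^1\dd s/\omega(s)=\infty$ and
\[
\gamma(b)-\gamma(a)\le\omega\big(\beta(b)-\beta(a)\big)\qquad\text{for }\delta\le a\le b\le R.
\]
\item[(H3)] Both $\beta'$ and $1/\beta'$ are essentially bounded on bounded intervals.
\end{description}

\begin{remark}[Examples]
Hypotheses (AM) imply (H1) and (H3) with $\delta=\frac12\operatorname{ess\,inf}u^0$. Equation \eqref{pme} corresponds to $\beta(s)=s^{1/m}$ and $\gamma(s)=s^{q/m}$. It satisfies (H1) and (H2) with $\delta=0$ whenever $m>0$ and $q\ge1$. Under (H3), any locally Lipschitz $\gamma$ satisfies (H2).
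\end{remark}

Define
\[
B(s)=\int_\delta^s\sqrt{\beta'},\qquad \hat\gamma(s)=\int_\delta^s\gamma,\qquad
E(v)=\frac12\|\nabla v\|_2^2-\int_\Omega\hat\gamma(v).
\]
Let $\X_T$ be the set of $u\in L^\infty(Q_T)\cap L^\infty(0,T;H^1)$ with $u\ge\delta$ and $\beta(u)\in W^{1,1}(0,T;L^1)$. Such a function is continuous on $[0,T]$ in $L^2$, hence weakly continuous in $H^1$. For $u\in\X_T$ and $g\in L^\infty(Q_T)$ put
\[
\la\eta[u,g](t),\varphi\ra=\int_\Omega\big(\partial_t\beta(u)-g\big)(t)\,\varphi+(\nabla u(t),\nabla\varphi),\qquad\varphi\in V,
\]
and write $\eta=\eta[u,\gamma(u)]$. Formally, $(P)$ says that $\partial_tu\ge0$, $\eta\ge0$ and $\eta\,\partial_tu=0$.

\begin{definition}[Weak and strong solutions]
A function $u\in\X_T$ is a \emph{weak solution} on $[0,T]$ if $u(0)=u^0$, $u$ is non-decreasing in time, $\eta(t)\ge0$ for a.e.\ $t$, and
\begin{equation}\label{compl}
\liminf_{h\downarrow0}\frac1h\int_0^T\la\eta(t),u(t)-u(t-h)\ra\dd t=0,
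\end{equation}
where $u(t)=u^0$ for $t<0$. It is a \emph{strong solution} if, in addition, $\partial_tu,\partial_tw,\Delta u\in L^2(Q_T)$, the equation in $(P)$ holds a.e., and $\eta\in L^\infty(0,T;L^2)$.

A \emph{maximal solution} is a weak solution on each $[0,T]\subset[0,T_{\max})$ such that either $T_{\max}=\infty$ or $\|u(t)\|_\infty\to\infty$ as $t\uparrow T_{\max}$.
\end{definition}

If $\eta,\partial_tu\in L^2(Q_T)$, then \eqref{compl} just says $\eta\,\partial_tu=0$ a.e. Our strong solutions are therefore the bounded strong solutions in the sense of \cite{AM}, where the multiplier is $\xi=-\eta$. The solutions constructed there are bounded. The weak solutions of \cite{AM} are discussed in Lemma \ref{L:AMweak}.

\begin{theorem}[Well-posedness]\label{T:wp}
Let $u^0\in V_\delta$.
\begin{enumerate}
\item[(i)] Problem $(P)$ has a maximal solution, and every weak solution extends to a maximal one.
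\item[(ii)] Every weak solution on $[0,T]$ satisfies
\begin{gather}
\la\eta(t),u(t)-u^0\ra=0\quad\text{for a.e. }t,\label{obs}\\
E(u(t))+\iint_{Q_t}|\partial_tB(u)|^2\le E(u^0)\quad\text{for all }t.\label{en}
\end{gather}
\item[(iii)] Under {\rm(H2)}, weak solutions with $u_1(0)\le u_2(0)$ satisfy $u_1\le u_2$. In particular, the maximal solution is unique.
\item[(iv)] Suppose that $\gamma>0$ on $(\delta,\infty)$ and $u^0\not\equiv\delta$. Put
\[
\hat T(k)=\int_k^\infty\frac{\beta'(s)}{\gamma(s)}\dd s,\qquad M=\|u^0\|_\infty,\qquad\underline M=\operatorname{ess\,inf}u^0 .
\]
Every maximal solution has $T_{\max}\ge\hat T(M)$, and $T_{\max}\le\hat T(\underline M)$ if $\underline M>\delta$. Moreover, $T_{\max}<\infty$ if and only if $\hat T(M)<\infty$. If $\gamma\circ\beta^{-1}$ is convex, then $T_{\max}\le\hat T(k)$, where $\beta(k)$ is the mean value of $\beta(u^0)$.
\end{enumerate}
\end{theorem}

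For $1\le r\le\infty$, let $D_r$ be the set of $u^0\in V_\delta$ with $(\Delta u^0)_-\in L^r$. By this we mean that some $g\in L^r$ satisfies $(\nabla u^0,\nabla\varphi)\le\int_\Omega g\varphi$ for all $\varphi\in V_+$. No integrability of $(\Delta u^0)_+$ is required.

\begin{theorem}[Strong solvability]\label{T:strong}
Let $u$ be a weak solution on $[0,T]$ and let $1\le r\le\infty$. Then $\eta\in L^\infty(0,T;L^r)$ if and only if $u^0\in D_r$. In that case $\Delta u\in L^1(Q_T)$ and
\[
\partial_t\beta(u)=(\Delta u+\gamma(u))_+,\qquad\eta=(\Delta u+\gamma(u))_-\qquad\text{a.e. in }Q_T .
\]
Under {\rm(H3)}, $u$ is a strong solution if and only if $u^0\in D_2$.
\end{theorem}

These two theorems contain the main theorem of \cite{AM} for bounded solutions. Some assumption such as (H2) is needed in (iii):

\begin{proposition}[Non-uniqueness]\label{P:non}
Let $\Omega=(-2,2)$, $\beta(s)=s$ and $\gamma(s)=s\wedge1+(s-3)_+^\alpha$ with $0<\alpha<1/2$. There is a smooth $u^0$ such that {\rm(AM)} holds and $(P)$ has two distinct strong solutions on every short time interval.
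\end{proposition}

\begin{theorem}[Non-negative data]\label{T:deg}
Let $\delta=0$, $\beta(s)=s^{1/m}$ and $\gamma(s)=s^{q/m}$, with $m>0$ and $q\ge1$.
\begin{enumerate}
\item[(i)] If $u^0\in D_2$, $1\le r\le2$ and $r(m-2)<m-1$, then $\partial_tw,\Delta u\in L^r(Q_T)$ for all $T<T_{\max}$.
\item[(ii)] For every $\Omega$ there is a non-negative $u^0\in W^{2,\infty}(\Omega)$ with compact support such that $\partial_tw\notin L^r(Q_T)$ whenever $0<T<T_{\max}$, $m>2$ and $r\ge(m-1)/(m-2)$.
\end{enumerate}
In particular, for $m\ge1$, the solution is strong for all $u^0\in D_2$ if and only if $m<3$.
\end{theorem}

We do not determine which exponents $r>2$ are admissible when $m<3$.

Finally, call a bounded function on $Q_T$ a \emph{solution on $(0,T]$} if it is a weak solution on $[s,T]$ for every $s\in(0,T)$. Identify $H^1$ functions with their quasi-continuous representatives on $\overline\Omega$, and write q.e.\ for ``outside a set of zero $H^1$-capacity''. By monotonicity, the \emph{initial trace} $u(0+)=\lim_ju(1/j)$ exists q.e.

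\begin{theorem}[Initial traces]\label{T:trace}
Assume {\rm(H2)}. A function is the initial trace of a solution on some $(0,T]$ if and only if it is the q.e.\ limit of a non-increasing sequence in $V_\delta$. Two solutions with $u(0+)\le v(0+)$ q.e.\ satisfy $u\le v$. In particular, each bounded upper semicontinuous function $\overline\Omega\to[\delta,\infty)$ is the initial trace of a unique local solution.
\end{theorem}

Values a.e.\ would not suffice here. For $d=1$ and $\delta=0$, the indicator function of a point generates a non-zero solution.

We shall use two elementary facts.

\smallskip
(F1) The inverses of $\beta$ and $B$ are locally absolutely continuous, and an absolutely continuous function of a monotone absolutely continuous function is absolutely continuous. Hence, if $u$ is bounded and non-decreasing in time and one of $u,\beta(u),B(u)$ belongs to $W^{1,1}(0,T;L^1)$, then all three do. In that case $|\partial_tB(u)|^2=\partial_tw\,\partial_tu$, and $\partial_tw=0$ a.e.\ on $\{\partial_tu=0\}$. (For a much more general principle, see \cite{BG}.)

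\smallskip
(F2) Let $\ell$ be a linear functional on $\mathcal V=L^2(0,T;H^1)\cap L^\infty(Q_T)$, and let $\lambda_0\in L^1(Q_T)$. If $0\le\ell(\zeta)\le\iint\lambda_0\zeta$ for all $\zeta\ge0$, then $\ell(\zeta)=\iint\lambda\zeta$ for some $0\le\lambda\le\lambda_0$. Indeed, $\mathcal V$ is a lattice, so $|\ell(\zeta)|\le\iint\lambda_0|\zeta|$, and the Hahn--Banach theorem applies in $L^1(\lambda_0\dd x\dd t)$.

\section{Global solutions for truncated problems}\label{S:ex}

We say that the problem is \emph{truncated} if $\beta$ is affine and $\gamma$ is constant on some half-line. We then put $G=\sup|\gamma|$. Any problem can be truncated above a given level without losing (H1) or (H2).

\begin{proposition}[Existence for truncated problems]\label{P:ex}
For every $T>0$ and $u^0\in V_\delta$, a truncated problem has a weak solution on $[0,T]$ with $\beta(u)\le\beta(\|u^0\|_\infty)+GT$.
\end{proposition}

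\subsection{Discretization}
Let $\tau=T/N$, $\hat\beta(s)=\int_\delta^s\beta$ and $K=\{v\in H^1:v\ge u^0\}$. For $a\in K$, the functional
\[
J^a(v)=E(v)+\frac1\tau\int_\Omega\big(\hat\beta(v)-\beta(a)v\big)
\]
is coercive and weakly lower semicontinuous on $K$, so it has a minimizer. If $a\le b$, then
\[
J^a(v_1\wedge v_2)+J^b(v_1\vee v_2)-J^a(v_1)-J^b(v_2)=\frac1\tau\int_\Omega(\beta(a)-\beta(b))(v_1-v_2)_+\le0 .
\]
Consequently, if $v_1$ minimizes $J^a$ and $v_2$ minimizes $J^b$, then $v_1\vee v_2$ minimizes $J^b$. This is the lattice argument behind the variational comparison principle of \cite{AM}.

Starting from $u_0=u^0$, we thus obtain inductively $u_0\le u_1\le\dots\le u_N$ such that $u_n$ minimizes $J^{u_{n-1}}$ on $K$. With $w_n=\beta(u_n)$, set
\[
\la\eta_n,\varphi\ra=\int_\Omega\Big(\frac{w_n-w_{n-1}}\tau-\gamma(u_n)\Big)\varphi+(\nabla u_n,\nabla\varphi).
\]
Minimality gives $\eta_n\ge0$, and $\la\eta_n,\varphi\ra=0$ for all $\varphi\in H^1$ with $0\le\varphi\le u_n-u^0$.

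\subsection{Uniform estimates}
Define $k_n$ by $\beta(k_n)=\beta(\|u^0\|_\infty)+Gn\tau$. If $u_{n-1}\le k_{n-1}$, the choice $\varphi=(u_n-k_n)_+$ gives $\int_\Omega(w_n-\beta(k_n))\varphi\le0$. Hence $u_n\le k_n$ for all $n$.

Next take $\varphi=u_n-u_{n-1}$ and use $(B(b)-B(a))^2\le(\beta(b)-\beta(a))(b-a)$. We get
\[
\frac1\tau\|B(u_n)-B(u_{n-1})\|_2^2+\frac12\|\nabla u_n\|_2^2-\frac12\|\nabla u_{n-1}\|_2^2\le G\int_\Omega(u_n-u_{n-1}).
\]
So $\max_n\|\nabla u_n\|_2$ and $\sum_n\tau^{-1}\|B(u_n)-B(u_{n-1})\|_2^2$ are bounded independently of $N$.

Finally, let $\Psi(v)=\int_\Omega\int_{u^0(x)}^{v(x)}(s-u^0(x))\beta'(s)\dd s\dd x$. Then
\[
\Psi(u_n)-\Psi(u_{n-1})\le\int_\Omega(w_n-w_{n-1})(u_n-u^0).
\]
Let $\bar u=u_n$ on $((n-1)\tau,n\tau]$. Summing the identities $\la\eta_n,u_n-u^0\ra=0$, we find
\begin{equation}\label{disc}
\Psi(\bar u(T))+\iint_{Q_T}\Big(\nabla\bar u\cdot\nabla(\bar u-u^0)-\gamma(\bar u)(\bar u-u^0)\Big)\le0 .
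\end{equation}

\subsection{Passage to the limit}\label{ss:lim}
The piecewise affine interpolants of $B(u_n)$ are bounded in $H^1(0,T;L^2)$. They take values in a fixed compact subset of $L^2$, because the $u_n$ are bounded in $V$. They also differ from $B(\bar u)$ by $O(\sqrt\tau)$ in $L^2$. By Ascoli's theorem, along a subsequence, $\bar u(t)\to u(t)$ in $L^2$ uniformly in $t$, and weakly in $H^1$. The limit is non-decreasing, $u(0)=u^0$, and $B(u)\in H^1(0,T;L^2)$. By (F1), $u\in\X_T$.

Summing $\la\eta_n,\varphi\ra\ge0$ and passing to the limit gives $\int_s^t\la\eta,\varphi\ra\ge0$ for all $s<t$ and $\varphi\in V_+$. Thus $\eta(t)\ge0$ at each Lebesgue point of $t\mapsto(\partial_tw,\nabla u)\in L^1\times(L^2)^d$.

By weak lower semicontinuity, \eqref{disc} holds for $u$. Since $\Psi(u(T))=\iint_{Q_T}\partial_tw\,(u-u^0)$, this reads $\int_0^T\la\eta,u-u^0\ra\le0$, which proves \eqref{obs}. Now \eqref{compl} follows from $0\le u(t)-u(t-h)\le u(t)-u^0$. Proposition \ref{P:ex} is proved.\qed

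\section{Obstacle problem and comparison principle}\label{S:cp}

\begin{proposition}[Reduction to an obstacle problem]\label{P:obs}
Every weak solution satisfies \eqref{obs} and \eqref{en}. Restrictions to subintervals and concatenations of weak solutions are weak solutions.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $v\in V$ with $v\ge u^0$, and $t_1\in(0,T]$. Put $U(t)=u(t)\vee v$ and $\varphi_h(t)=U(t)-U(t-h)$. Then $U(t)=v$ for $t\le0$, and
\[
0\le\varphi_h(t)\le u(t)-u(t-h).
\]
On $\{u(t)\le v\}$ we have $\varphi_h(t)=0$, hence $\nabla\varphi_h(t)=0$ a.e. On the complement, $U(t)=u(t)$. By convexity and $\eta\ge0$,
\begin{align*}
\tfrac12\|\nabla U(t)\|_2^2-\tfrac12\|\nabla U(t-h)\|_2^2&\le(\nabla U(t),\nabla\varphi_h(t))=(\nabla u(t),\nabla\varphi_h(t))\\
&\le\la\eta(t),u(t)-u(t-h)\ra+\int_\Omega\big(\gamma(U)-\partial_tw\big)(t)\,\varphi_h(t).
\end{align*}
Integrate over $(0,t_1)$, divide by $h$, and let $h\to0$ along a sequence realizing \eqref{compl}. The left side equals $\frac1{2h}\int_{t_1-h}^{t_1}\|\nabla U\|_2^2-\frac12\|\nabla v\|_2^2$, and $t\mapsto\|\nabla U(t)\|_2$ is lower semicontinuous. By (F1), $\varphi_h/h\to\partial_tU$ in $L^1(Q_T)$ and a.e. Using Fatou's lemma for the term with $\partial_tw$, we obtain
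\begin{equation}\label{key}
E(u(t_1)\vee v)+\iint_{Q_{t_1}}\partial_tw\,\partial_tU\le E(v).
\end{equation}
The case $v=u^0$ is \eqref{en}.

\emph{Step 2.} Put $z=u-u^0$, and let $\varphi\in V$ satisfy $0\le\varphi\le z(t)$. Taking $t_1=t$ and $v=u(t)-\vep\varphi$ in \eqref{key}, we get $E(u(t))\le E(u(t)-\vep\varphi)$ for $0<\vep<1$. Hence $(\nabla u(t),\nabla\varphi)\le\int_\Omega\gamma(u(t))\varphi$. Thus, for a.e.\ $t$ and all such $\varphi$,
\[
0\le\la\eta(t),\varphi\ra\le\int_\Omega\partial_tw(t)\,\varphi .
\]

\emph{Step 3.} By Step 2 and (F2), the functional $\ell(\zeta)=\int_0^T\la\eta,z\zeta\ra$ on $\mathcal V$ has a density $\lambda$ with $0\le\lambda\le z\,\partial_tw$. For $\zeta_h(t)=(u(t)-u(t-h))/h$,
\[
\iint_{Q_T}\lambda\zeta_h=\ell(\zeta_h)\le\|z\|_{L^\infty(Q_T)}\int_0^T\la\eta,\zeta_h\ra .
\]
By \eqref{compl} and Fatou's lemma, $\lambda\,\partial_tu=0$ a.e. Where $\partial_tu=0$, we have $\partial_tw=0$ by (F1), and so $\lambda=0$ there too. Therefore $\ell(1)=0$, which is \eqref{obs}.

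\emph{Step 4.} Since $0\le u(t)-u(s)\le z(t)$ for $s\le t$, \eqref{obs} implies the claim on restrictions. Now let $u$ be a weak solution on both $[0,s]$ and $[s,T]$. For $t>s$, two applications of \eqref{key} give
\[
E(u(t)\vee v)\le E(u(s)\vee v)\le E(v).
\]
So Step 2 holds on $[0,T]$. In Step 3, use the difference quotients belonging to each subinterval, extended by zero. This gives \eqref{obs} on $[0,T]$, and hence \eqref{compl}.
\end{proof}

The classical $L^1$ argument of Kato type is now available.

\begin{lemma}[Comparison]\label{L:cp}
Let $u_i\in\X_T$, $g_i\in L^\infty(Q_T)$ and $\eta_i=\eta[u_i,g_i]$ for $i=1,2$. Put $\varphi_\vep=1\wedge\vep^{-1}(u_1-u_2)_+$. If $\la\eta_1-\eta_2,\varphi_\vep\ra\le0$ for a.e.\ $t$ and all $\vep>0$, then
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\big(\beta(u_1)-\beta(u_2)\big)_+\le\int_{\{u_1>u_2\}}(g_1-g_2).
\]
If $u_1$ is a weak solution, $g_1=\gamma(u_1)$ and $u_2\ge u_1(0)$, it suffices that $\la\eta_2,\varphi_\vep\ra\ge0$.
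\end{lemma}

\begin{proof}
Discard the term $(\nabla(u_1-u_2),\nabla\varphi_\vep)\ge0$ and let $\vep\to0$. In the last case, $0\le\vep\varphi_\vep\le u_1-u_1(0)$, so $\la\eta_1,\varphi_\vep\ra=0$ by \eqref{obs}.
\end{proof}

\begin{lemma}[Stability]\label{L:st}
Let $u_k$ be uniformly bounded weak solutions on $[0,T]$ with $u_k(0)\to u^0$ in $H^1$. Then a subsequence converges in $C([0,T];L^2)$ to a weak solution with datum $u^0$.
\end{lemma}

\begin{proof}
By \eqref{en}, $u_k$ is bounded in $L^\infty(0,T;H^1)$ and $B(u_k)$ is bounded in $H^1(0,T;L^2)$. By \eqref{obs}, inequality \eqref{disc} holds with $u_k$ and $u_k(0)$ in place of $\bar u$ and $u^0$. The argument of \S\ref{ss:lim} now applies, since $u_k(0)$ converges strongly in $H^1$.
\end{proof}

\section{Maximal solutions and strong solutions to $(P)$}\label{S:max}

\subsection{Proof of Theorem \ref{T:wp}}\label{ss:wp}
(i) Truncate the problem above $M+1$, where $M=\|u^0\|_\infty$. Proposition \ref{P:ex} gives a solution with $u\le M+1$, hence a solution of $(P)$, up to the time
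\[
t_0(M)=\frac{\beta(M+1)-\beta(M)}{1+\max_{[\delta,M+1]}|\gamma|}.
\]
The function $t_0$ is positive and continuous. By Proposition \ref{P:obs}, any weak solution can be extended repeatedly in this way. If the resulting times have a finite limit, the non-decreasing function $M(t)=\|u(t)\|_\infty$ must tend to infinity.

(ii) This is Proposition \ref{P:obs}.

(iii) Let $y(t)$ be the mean value of $(\beta(u_1)-\beta(u_2))_+$. Lemma \ref{L:cp}, (H2) and Jensen's inequality give $y'\le\omega(y)$. Since $y(0)=0$, we get $y\equiv0$.

(iv) For any $\gamma$ and any $s<t$, we claim that
\begin{equation}\label{sup}
\beta(M(t))-\beta(M(s))\le(t-s)\,g,\qquad g=\max_{[M(s),M(t)]}\gamma_+ .
\end{equation}
Otherwise $u_2(t')=\beta^{-1}(\beta(M(s))+g(t'-s))$ is defined on $[s,t]$, and $u_2(t)<M(t)$. But Lemma \ref{L:cp} with $g_2=g$ gives $u\le u_2$, a contradiction.

Let $f=\gamma\circ\beta^{-1}$. By \eqref{sup}, $b=\beta(M(\cdot))$ is locally Lipschitz and $b'\le f(b)$. Integration gives $T_{\max}\ge\hat T(M)$.

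Suppose that $\underline M>\delta$, and let $\underline M(t)=\operatorname{ess\,inf}u(t)$. Let $g$ now be the minimum of $\gamma$ on $[\underline M(s),\underline M(s)+\vep]$, and put $u_1(t)=\beta^{-1}(\beta(\underline M(s))+g(t-s))$. Lemma \ref{L:cp} with $g_1=g$ and $u_2=u$ gives $u_1\le u$ as long as $u_1\le\underline M(s)+\vep$. So the non-decreasing function $\underline b=\beta(\underline M(\cdot))$ satisfies $\underline b'\ge f(\underline b)$ a.e., and $T_{\max}\le\hat T(\underline M)$.

If $f$ is convex, then $\la\eta,1\ra\ge0$ and Jensen's inequality show that the mean value $\bar w$ of $w$ satisfies $\bar w'\ge f(\bar w)$. This gives the last assertion of (iv).

It remains to exclude global solutions when $\hat T(M)<\infty$. By the upper bound just proved, it suffices to show that a global solution has $\underline M(t)>\delta$ for large $t$. Choose $k>\delta$ such that $A=\{u^0\ge k\}$ has positive measure. Test $\eta\ge0$ with $\varphi\cdot(1\wedge\vep^{-1}(k-u)_+)$, where $\varphi\in V_+$, and let $\vep\to0$. This gives $\partial_t\beta(u\wedge k)-\Delta(u\wedge k)\ge0$. Hence $Z=t^{-1}\int_0^t(u\wedge k-\delta)$ satisfies
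\[
Z-\Delta Z\ge(k-\delta)\mathbf 1_A-\frac{\beta(k)-\beta(\delta)}t .
\]
By the strong maximum principle and Hopf's lemma, $(1-\Delta)^{-1}\mathbf 1_A\ge c>0$. Therefore $u(t)-\delta\ge Z\ge c(k-\delta)-C/t$, as required.\qed

\subsection{Proof of Theorem \ref{T:strong}}
Let $u^0\in D_r$, and take $0\le g\in L^r$ with
\begin{equation}\label{g}
(\nabla u^0,\nabla\varphi)-\int_\Omega\gamma(u^0)\varphi\le\int_\Omega g\varphi\qquad\text{for all }\varphi\in V_+ .
\end{equation}
We prove an inequality of Lewy--Stampacchia type \cite{LS}. Put $z=u(t)-u^0$ and $\chi_\vep=(1-z/\vep)_+$. For $\varphi\in V_+$, \eqref{obs} and \eqref{g} give
\[
\la\eta(t),\varphi\ra=\la\eta(t),\varphi\chi_\vep\ra\le\int_\Omega\big(\partial_tw-\gamma(u)+\gamma(u^0)+g\big)\varphi\chi_\vep+\int_\Omega\chi_\vep\nabla z\cdot\nabla\varphi ,
\]
where we dropped $\int_\Omega\varphi\nabla z\cdot\nabla\chi_\vep\le0$. On $\{u=u^0\}$, both $\nabla z$ and $\partial_tw$ vanish a.e. Letting $\vep\to0$ and using (F2), we see that $\eta$ is a function with
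\begin{equation}\label{LS}
0\le\eta\le g\,\mathbf 1_{\{u=u^0\}} .
\end{equation}
So $\Delta u+\gamma(u)=\partial_tw-\eta\in L^1(Q_T)$ and $\eta\,\partial_tw=0$. This gives the two pointwise identities.

Conversely, let $\eta\in L^\infty(0,T;L^r)$. For a.e.\ $s$, \eqref{g} holds with $u(s)$ and $\eta(s)$ in place of $u^0$ and $g$, because $\partial_tw\ge0$. By \eqref{LS} on $[s,T]$, we have $\eta(t)\le\eta(s)$ for a.e.\ $t>s$. By Fubini's theorem we can choose such times $s_k\downarrow0$ for which $\eta(s_k)$ increases. The limit $g$ lies in $L^r$, and it satisfies \eqref{g} since $u(s_k)\to u^0$ weakly in $H^1$.

Under (H3), \eqref{en} gives $\partial_tu,\partial_tw\in L^2(Q_T)$. The last assertion thus follows from the case $r=2$.\qed

\subsection{Proof of Proposition \ref{P:non}}
Take $\delta=1$ and $v(x)=(3-x^2/2)\vee\frac52$. Choose a smooth $u^0$, constant near $\pm2$, such that
\[
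1\le u^0\le v,\qquad u^0=v\ \text{ for }|x|\le\tfrac12,\qquad u^0\le2\ \text{ for }|x|\ge1 .
\]
Then (AM) holds with $p=1+\alpha$, and all weak solutions are strong by Theorem \ref{T:strong}.

Let $u$ solve the problem with $\gamma$ replaced by $1$, and let $L=1+\|(u^0)''\|_\infty$. Lemma \ref{L:cp} gives $u\le u^0+Lt$. Hence $u\le v$ for $|x|\ge1$ and $t\le1/(2L)$. Since $v''+1=0$ in $(-1,1)$, a second application gives $u\le v\le3$ everywhere up to that time. So $u$ solves the original problem, and $u=u^0$ for $|x|\le1/2$.

Next, let $u_j$ solve the original problem with datum $u^0+2^{-j}$. By \S\ref{ss:wp}, these solutions can be chosen uniformly bounded on a common time interval. The function $z=u_j-u^0\ge2^{-j}$ is non-decreasing in time, and
\[
\partial_tz-\partial_x^2z\ge(z-x^2/2)_+^\alpha\qquad\text{for }|x|<1/2 .
\]
The Dirichlet heat kernel of this interval is at least $c\,t^{-1/2}$ when $|x|,|y|\le\sqrt t$ and $t\le h_0$, for some $h_0>0$. Suppose that $z(s)\ge a$ for $|x|\le\sqrt a$. Then the source is at least $(a/2)^\alpha$ on that set at all later times. For $4a\le h\le h_0$, Duhamel's formula gives
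\[
z(x,s+h)\ge c\sqrt h\,a^{\alpha+1/2}\qquad\text{for }|x|\le\sqrt{2a}.
\]
For small $a$ we may take $h=Ca^{1-2\alpha}$, with $C$ so large that the right side is at least $2a$. Iterate, starting from $a=2^{-j}$. Since $\alpha<1/2$, the times form a geometric series. So for each small dyadic $a\ge2^{-j}$, we have $z\ge a$ on $\{|x|\le\sqrt a\}$ at time $C'a^{1-2\alpha}$, with $C'$ independent of $j$ and $a$.

By Lemma \ref{L:st}, a subsequence of $u_j$ converges to a solution with datum $u^0$. It obeys the same lower bounds, so it differs from $u$ at arbitrarily small times.\qed

\section{Strong solvability for non-negative initial data}\label{S:deg}

In this section $\delta=0$, $\beta(s)=s^{1/m}$ and $\gamma(s)=s^{q/m}$. The exponent $(m-1)/(m-2)$ is the one suggested by the front of the Barenblatt profile. For the unconstrained porous medium equation, a classical result of B\'enilan \cite{Be} gives $\partial_tw\in L^r_{\rm loc}$ for $r<(m+1)/m$.

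\subsection{A weighted inequality}
The following inequality is of Bernis type \cite{Ber}. The case $\kappa=0$ on the torus, with the constant $9$, is due to Alazard and Bresch \cite{AB}, who also give a generalization. We need the precise constant below, on a domain which need not be convex.

\begin{lemma}\label{L:B}
Let $0\le\kappa<1$ and $\vep>0$. There is $C=C(\Omega,\kappa,\vep)$ such that
\[
\int_\Omega v^{\kappa-2}|\nabla v|^4\le\Big(\frac9{(1-\kappa)^2}+\vep\Big)\int_\Omega v^\kappa|\Delta v|^2+C\int_\Omega v^\kappa|\nabla v|^2
\]
for all $v\in H^2\cap L^\infty$ with $\partial_\nu v=0$ and $\operatorname{ess\,inf}v>0$.
\end{lemma}

\begin{proof}
Regularizing by the Neumann heat semigroup, we may assume that $v$ is smooth. Call the three integrals $I$, $X$ and $Y$, in this order, and set
\[
H=\int_\Omega v^\kappa|D^2v|^2,\quad P_1=\int_\Omega v^{\kappa-1}|\nabla v|^2\Delta v,\quad P_2=\int_\Omega v^{\kappa-1}D^2v\,\nabla v\cdot\nabla v .
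\]
Then $|P_1|\le\sqrt{XI}$ and $|P_2|\le\sqrt{HI}$. The divergence theorem, applied to $v^{\kappa-1}|\nabla v|^2\nabla v$ and to $v^\kappa(D^2v\,\nabla v-\Delta v\,\nabla v)$, gives
\begin{equation}\label{ibp}
P_1+2P_2=(1-\kappa)I,\qquad X=H+\kappa(P_2-P_1)-\Sigma,
\end{equation}
where $\Sigma=\int_{\partial\Omega}v^\kappa D^2v\,\nabla v\cdot\nu$.

Tangential differentiation of $\partial_\nu v=0$ shows that $|D^2v\,\nabla v\cdot\nu|\le C|\nabla v|^2$ on $\partial\Omega$. The $W^{1,1}$ trace inequality for $v^\kappa|\nabla v|^2$ then yields
\[
|\Sigma|\le C\big(Y+\sqrt{YH}+\sqrt{YI}\big).
\]
With \eqref{ibp}, this implies $H\le C(X+I+Y)$. Hence $|\Sigma|\le\vep'(X+I)+C_{\vep'}Y$ for every $\vep'>0$.

Put $k=(1-\kappa)/3$. We have $X\ge2kP_1-k^2I$ and $H\ge2kP_2-k^2I$. By \eqref{ibp}, the latter gives
\[
X\ge(2k+\kappa)P_2-\kappa P_1-k^2I-|\Sigma| .
\]
Add the two lower bounds for $X$ with weights $1-\lambda$ and $\lambda$, where $\lambda=\frac{4k}{3(2k+\kappa)}\in(0,1)$. The result is
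\[
X\ge\tfrac{2k}3(P_1+2P_2)-k^2I-|\Sigma|=k^2I-|\Sigma| .
\]
Taking $\vep'$ small completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:deg} (i)}
The case $r=1$ is contained in Theorem \ref{T:strong}, so let $r>1$. Make $\gamma$ constant above $\|u\|_{L^\infty(Q_T)}$, and let $u_\vep$ be the solution with datum $u^0+\vep$. By \eqref{sup}, these solutions exist on $[0,T]$ and are uniformly bounded. By Lemma \ref{L:st} and uniqueness, $u_\vep\to u$. Since $\Delta u=\partial_tw-\gamma(u)-\eta$ and $\eta\in L^\infty(0,T;L^2)$, it suffices to bound $\partial_t\beta(u_\vep)$ in $L^r(Q_T)$. We drop the index $\vep$.

As (H3) holds on $[\vep,\infty)$, the solution is strong. By \eqref{LS},
\[
\partial_tw=\Delta u+F,\qquad\|F\|_{L^\infty(0,T;L^2)}\le C,
\]
and $\|\nabla u(t)\|_2\le C$ by \eqref{en}. Here and below, $C$ is independent of $\vep$.

Take $\kappa=0$ if $m<3$, and $\kappa\in(1-3/m,1)$ if $m\ge3$. Put $a=1-1/m-\kappa$. Then $a<1$ and
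\begin{equation}\label{gap}
\frac{a_+}2\cdot\frac3{1-\kappa}<1 .
\end{equation}
We use the functional $\int_\Omega u^{-a}|\nabla u|^2$, of a kind familiar from thin-film equations \cite{L,AB}. By Lemma \ref{L:B}, $y=u^{1-a/2}$ belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^2)$, and $\partial_\nu y=0$. Hence $\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla y\|_2^2=-(\partial_ty,\Delta y)$. As $\partial_tu=mu^{1-1/m}\partial_tw$, this reads
\[
\frac1{2m}\frac{\mathrm d}{\mathrm dt}\int_\Omega u^{-a}|\nabla u|^2+\int_\Omega u^\kappa\,\partial_tw\Big(\Delta u-\frac a2\frac{|\nabla u|^2}u\Big)=0 .
\]
Let $X$ and $I$ be as in the proof of Lemma \ref{L:B}, with $v=u(t)$. Since $\partial_tw\ge0$, the second integral is at least
\[
X-\tfrac{a_+}2\sqrt{XI}-C\big(\sqrt X+\sqrt I\big)\ge cX-C,
\]
by Lemma \ref{L:B} and \eqref{gap}.

The initial value of the functional is bounded. This is clear if $a\le0$. If $a>0$, test the inequality defining $D_2$ with $(u^0+\vep)^{1-a}$. We conclude that
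\[
\iint_{Q_T}w^{m\kappa}|\partial_tw|^2\le C .
\]
This settles the case $m<3$.

Let $m\ge3$, so that $r<2$. The condition $r(m-2)<m-1$ is equivalent to $(m-3)(r-1)<2-r$. So we can choose $\kappa$ such that $b=m\kappa(r-1)/(2-r)<1$. By H\"older's inequality,
\[
\iint_{Q_T}(\partial_tw)^r\le\Big(\iint_{Q_T}w^{m\kappa}(\partial_tw)^2\Big)^{r-1}\Big(\iint_{Q_T}w^{-b}\,\partial_tw\Big)^{2-r}.
\]
The last integral is at most $(1-b)^{-1}\int_\Omega w(T)^{1-b}\le C$. This proves (i).

For $1\le m<3$ we also have $\partial_tu=mw^{m-1}\partial_tw\in L^2(Q_T)$, so the solution is strong.\qed

\subsection{Proof of Theorem \ref{T:deg} (ii)}
After a translation, $\{|x|\le3R\}\subset\Omega$ for some $R>0$. Let
\[
u^0=(R^2-|x|^2)_+^2 .
\]
It suffices to treat $r=(m-1)/(m-2)$ and small $T$. Fix $W\ge1$ with $w\le W$ for small times, and put $L=W^{q-1}$, so that $w^q\le Lw$.

\emph{Step 1: a barrier.} Let $\rho\ge R$, $k>0$, $0<h\le1/(4(m-1)L)$ and $\rho+2kh\le3R$. We claim that
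\begin{equation}\label{bar}
\left.\begin{array}{l}u(s)=0\ \text{ in }\{|x|>\rho\},\\[2pt] w^{m-1}\le k^2h/4\ \text{ on }\{|x|=\rho\}\times(s,s+h)\end{array}\right\}
\ \Longrightarrow\ u(s+h)=0\ \text{ in }\{|x|>\rho+2kh\}.
\end{equation}
For $|x|\ge\rho$ and $s\le t\le s+h$, put
\[
\Pi=\tfrac k4\big(k(h+t-s)+\rho-|x|\big)_+,\qquad\bar w=\Pi^{1/(m-1)}.
\]
Where $\Pi>0$, the quantity $\partial_t\bar w-\Delta\bar w^m-L\bar w$ is a positive multiple of
\[
\partial_t\Pi-m\Pi\Delta\Pi-\tfrac m{m-1}|\nabla\Pi|^2-(m-1)L\Pi\ \ge\ \tfrac{k^2}4-\tfrac{k^2}8-\tfrac{k^2}8=0 .
\]
The function $\bar w^m$ is $C^1$ and its Laplacian is integrable. Also $\bar w\ge w$ on $\{|x|=\rho\}$. Let $u_2=\bar w^m$ for $|x|\ge\rho$. Inside the ball, let $u_2$ be the maximum of $u$ and the value of $\bar w^m$ on the sphere. Then $\varphi_\vep$ vanishes in the ball, and Lemma \ref{L:cp} applies with $g_2=L\beta(u_2)$. Gronwall's lemma gives $u\le u_2$, which proves \eqref{bar}.

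Apply \eqref{bar} with $\rho=R$, $s=0$, $h=T$ and $k^2=4W^{m-1}/T$. For small $T$, it shows that $u=0$ for $|x|>2R$. So rotations of $u$, extended by zero, are also weak solutions. By uniqueness, $u$ is radial. Being weakly continuous in $H^1$, it is jointly continuous for $x\ne0$.

\emph{Step 2: the support expands.} Suppose that $u(T)=0$ for $|x|>R$. For small $\ell>0$, put $\varphi=(|x|-R+\ell)_+^2$ and $Y(t)=\int_\Omega w(t)\varphi$. From $\la\eta,\varphi\ra\ge0$ and H\"older's inequality,
\[
Y'\ge\int_\Omega u\,\Delta\varphi\ge2\int_{\{R-\ell<|x|<R\}}w^m\ge c\,\ell^{1-3m}Y^m,\qquad Y(0)\ge c\,\ell^{3+2/m}.
\]
Since $Y$ stays finite, $T\le C\ell^{3m-1}Y(0)^{1-m}\le C\ell^{2/m}$. This is false for small $\ell$.

\emph{Step 3: conclusion.} For $\rho>R$, let $\sigma(\rho)$ be the largest $t\le T$ such that $u(t)=0$ in $\{|x|>\rho\}$. The function $\sigma$ is non-decreasing. By Step 2, $\sigma<T$ on some interval $(R,R')$, with $R<R'\le2R$.

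Assume that $\partial_tw\in L^r(Q_T)$. Choose $\rho\in(R,R')$ such that $\sigma'(\rho)$ exists and is finite, and $w(\rho,\cdot)\in W^{1,r}(0,T)$. Put $s=\sigma(\rho)$. Since $w(\rho,s)=0$ and $(1-1/r)(m-1)=1$,
\[
w(\rho,s+h)^{m-1}\le h\,\|\partial_tw(\rho,\cdot)\|_{L^r(s,s+h)}^{m-1}=o(h).
\]
Thus, for each $k>0$, \eqref{bar} gives $\sigma(\rho+2kh)\ge s+h$ for all small $h$. So $\sigma'(\rho)\ge1/(2k)$ for every $k>0$, a contradiction.\qed

\subsection{Weak solutions defined by the energy inequality}
In \cite{AM}, weak solutions are defined with \eqref{en} in place of \eqref{compl}. For \eqref{pme} the two definitions agree, so these weak solutions are unique as well.

\begin{lemma}\label{L:AMweak}
Let $m\ge1$. Let $u$ be bounded and non-decreasing in time, with $u\in L^\infty(0,T;H^1)$, $B(u)\in H^1(0,T;L^2)$, $u(0)=u^0$ and $\eta\ge0$. Then \eqref{en} implies \eqref{compl}.
\end{lemma}

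\begin{proof}
By (F1), $u\in\X_T$. Extend $u$ constantly in time outside $[0,T]$, and write $D_hv(t)=(v(t)-v(t-h))/h$. For $0\le a\le b$ with $b>0$,
\[
\sqrt{\beta'(b)}\,(b-a)\le B(b)-B(a),\qquad\beta(b)-\beta(a)\le C\sqrt{\beta'(b)}\,\big(B(b)-B(a)\big).
\]
So $\partial_tw\,D_hu$ and $\partial_tu\,D_hw$ are dominated by $C\,\partial_tB(u)\,D_hB(u)$, which converges in $L^1(Q_T)$. Both therefore converge in $L^1(Q_T)$ to $|\partial_tB(u)|^2$. By Fubini's theorem,
\[
\iint_{Q_T}\partial_tw(t)\,D_hu(t+h)=\iint_{Q_T}\partial_tu\,D_hw .
\]
Moreover,
\[
\int_0^T\big(\nabla u(t),\nabla u(t+h)-\nabla u(t-h)\big)\dd t=\int_{T-h}^T(\nabla u(t),\nabla u(T))\dd t-\int_0^h(\nabla u(t),\nabla u^0)\dd t .
\]
Using the weak continuity of $u$ in $H^1$, we obtain
\[
\lim_{h\downarrow0}\frac1{2h}\int_0^T\la\eta(t),u(t+h)-u(t-h)\ra\dd t=\iint_{Q_T}|\partial_tB(u)|^2+E(u(T))-E(u^0)\le0 .
\]
Since $\eta\ge0$ and $u(t+h)\ge u(t)$, \eqref{compl} follows.
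\end{proof}

\section{Solvability for rough initial data}\label{S:tr}

We use three standard facts on capacity; see \cite[\S\S2.1--2.2]{FOT}.
\begin{itemize}
\item An a.e.\ inequality between $H^1$ functions holds q.e.
\item A strongly convergent sequence in $H^1$ has a subsequence converging q.e. By Mazur's lemma, a monotone weakly convergent sequence therefore converges q.e.
\item A non-negative element of $(H^1)^*$ acts by integration against a finite measure on $\overline\Omega$ which does not charge sets of zero capacity.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:trace}]
Necessity is immediate from the definition of the trace. For the rest we may truncate the problem at a high level. By Theorem \ref{T:wp} and \eqref{sup}, the solutions then form an order-preserving semigroup $S(t)$ on $V_\delta$. By Lemma \ref{L:st}, $S(t)v_j\to S(t)v$ in $L^2$ whenever $v_j\to v$ in $H^1$ with $v_j$ bounded in $L^\infty$.

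\emph{Existence.} Let $u_k^0\downarrow\psi$ q.e., with $u_k^0\in V_\delta$. The solutions $u_k(t)=S(t)u_k^0$ decrease to a function $u(t)$, and they are bounded on $Q_T$ by a constant $R$. Testing $\eta\ge0$ with $R-u_k$ gives $\int_0^T\|\nabla u_k\|_2^2\le C$. Since $E(u_k(\cdot))$ is non-increasing, $\|\nabla u_k(s)\|_2^2\le C/s$. Thus $u_k(s)\to u(s)$ weakly in $H^1$ for each $s\in(0,T]$.

Fix $s$. By Mazur's lemma, there are finite convex combinations $v_j$ of the $u_k(s)$ which converge to $u(s)$ in $H^1$. Each $v_j$ lies above some $u_k(s)$. By comparison,
\[
S(t)u(s)\le u(s+t)\le S(t)v_j\to S(t)u(s).
\]
So $u$ is a solution on $(0,T]$. For small $T$ it stays below the truncation level, because $u\le u_1$. Finally, q.e.\ we have $u(t)=\lim_ku_k(t)\ge\psi$ and $u(0+)\le u_k(0+)=u_k^0$. Hence $u(0+)=\psi$.

\emph{Comparison.} Let $u(0+)\le v(0+)$ q.e., and fix $h>0$. The functions $f_j=(u(1/j)-v(h))_+$ decrease to $0$ q.e. We first find majorants which tend to $0$ in $H^1$; this is the usual Dini-type argument for capacities.

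Let $\psi_j$ be the element of least $H^1$ norm in $K_j=\{\varphi\in H^1:\varphi\ge f_j\}$. These closed convex sets increase with $j$, so
\[
\|\psi_i-\psi_j\|_{H^1}^2\le\|\psi_i\|_{H^1}^2-\|\psi_j\|_{H^1}^2\qquad\text{for }i\le j .
\]
Thus $\psi_j\to\psi_\infty$ in $H^1$. The functionals $(\psi_j,\cdot)_{H^1}$ are non-negative, so $(\psi_\infty,\cdot)_{H^1}$ is given by a measure $\mu$ as above. For $i\le j$ we have $f_i\in K_j$, whence $\|\psi_j\|_{H^1}^2\le(\psi_j,f_i)_{H^1}$. Letting $j\to\infty$ and then $i\to\infty$, we get
\[
\|\psi_\infty\|_{H^1}^2\le\lim_i\int f_i\dd\mu=0 .
\]
After replacing $\psi_j$ by $\psi_j\wedge\sup_i\|f_i\|_\infty$, we may assume that these majorants are uniformly bounded. Now
\[
u(t)\le u(t+1/j)\le S(t)\big(v(h)+\psi_j\big)\to v(t+h).
\]
Letting $h\downarrow0$ gives $u\le v$.

The last assertion of the theorem holds because a bounded upper semicontinuous function on $\overline\Omega$ is the pointwise limit of a non-increasing sequence of Lipschitz functions.
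\end{proof}

\end{document}
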